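# Fast quantum consensus with nearly linear communication: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Hajiaghayi, Kowalski and Olkowski proved that $n$ quantum processes can reach consensus against an adaptive full-information adversary crashing fewer than $n/3$ of them, in expected constant time and with $O(n^\varepsilon)$ bits and qubits per process. They also obtained polylogarithmic time and communication for any number of crashes. We give a short, self-contained proof of both theorems. All communication follows one rule: on each of several fixed rings, ask your nearest live successor for its value. One union bound is the only combinatorial input.

## 1. Introduction

### Model

We use the model of [HKO]. There are $n\ge2$ processes with known names $1,\dots,n$. They work in synchronous rounds, and every pair is joined by reliable classical and quantum channels.

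A computationally unbounded adversary crashes processes adaptively. When it crashes a process, it chooses which of that process's messages in the current round are delivered. It always knows the entire classical state and the exact pure quantum state. It applies no quantum operations and does not know future measurement outcomes. The qubits of a crashed process are left untouched.

In *consensus*, each process has an input bit, and the following must hold with probability 1.

- **Validity.** Every decision is the input of some process.
- **Agreement.** No two processes decide differently, even if one of them later crashes.
- **Termination.** Every process that does not crash decides.

The *cost* of an execution is the total number of bits sent, qubits sent and qubits allocated, divided by $n$. "With high probability" means with probability $1-O(n^{-c})$ for any prescribed constant $c$.

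### Previous results

Classical protocols need $\Omega(\sqrt{n/\log n})$ expected rounds against linearly many adaptive crashes [BB]. Ben-Or and Hassidim [BH] gave a quantum protocol with expected constant time and cost $\Omega(n)$.

The best bounds I know are those of Hajiaghayi, Kowalski and Olkowski [HKO]. Their arXiv version gives the following, with the cost bounds holding with high probability:

- for fewer than $n/3$ crashes, $O(\varepsilon^{-4})$ expected rounds and cost $O(n^\varepsilon)$, which is their main theorem;
- for any number of crashes, $O(\log^5 n)$ expected rounds and cost $O(\log^8 n)$.

Their proof builds a gossip protocol in which every survivor hears from every other. It uses a hierarchy of random graphs, with expansion, edge-density, compactness and dense-neighbourhood properties imported from [CKS], and two interacting degree counters per process. A recursive approximate-counting protocol, extending [HKO22], is built on the gossip. The counts then drive the consensus protocol of Bar-Joseph and Ben-Or, whose analysis is also imported.

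I know of no other proof of these theorems. Li, Sun and Zhu [LSZ] give a general conversion of classical private-channel protocols into quantum full-information protocols. It needs an efficient classical protocol to start from, and it does not in general preserve the number of bits sent. Kowalski and Olkowski [KO] give a different approach to counting, through load balancing, and apply it to classical consensus.

### Results

**Theorem.** Let $b\ge8$ be an integer and let $h=\lceil\log_b n\rceil$. There is a protocol that solves consensus against any number $f<n$ of crashes, without knowing $f$. It runs in phases. In every execution, each phase takes $8h^2$ rounds and costs $O(b^3h^2\log^2 n)$. If the adversary crashes at most $f$ processes, the number $R$ of phases satisfies

$$
\Pr[R>L+k+1]\le(15/16)^k\quad(k=0,1,2,\dots),\qquad\text{where } L=\Big\lfloor\log_2\frac n{n-f}\Big\rfloor .
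$$

**Corollary** (Theorems 1 and 2 of [HKO], with smaller exponents).

1. Fix $0<\varepsilon\le1$. Against fewer than $n/3$ crashes, consensus can be solved in $O(\varepsilon^{-2})$ expected rounds, with cost $O(n^\varepsilon)$ with high probability. The same holds with $1/3$ replaced by any constant below 1.
2. Against any number $f<n$ of crashes, consensus can be solved in $O(\log^3 n)$ expected rounds, with cost $O(\log^5 n)$ with high probability.

*Proof.* The tail bound gives $\mathbb E R\le L+17$, and $R=O(\log n)$ with high probability. For part 1, take $b=\max\{8,\lceil n^{\varepsilon/4}\rceil\}$. Then $h\le\lceil4/\varepsilon\rceil$ and $L=O(1)$, and the cost is $O(n^{3\varepsilon/4}\log^3n)=O(n^\varepsilon)$. For part 2, take $b=8$, so that $h$ and $L$ are $O(\log n)$. ∎

### What is new

The contribution is the communication primitive of Section 2 and its analysis. The primitive is weaker than gossip, because it does not promise that a particular survivor is heard. It promises only that any two survivors hear from a common process, and that each survivor misses few of the others. This suffices for consensus. It removes the need for the graph hierarchy, the degree counters, approximate counting and the Bar-Joseph–Ben-Or protocol.

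The remaining ideas are known:

- The voting loop is Ben-Or's [B].
- The highest-ticket coin is due to Chor, Merritt and Shmoys [CMS]. Running it in superposition is due to [BH], and relaying the tickets coherently over a sparse network appears in [HKO].
- Law and Siu [LS] used unions of random rings as expander networks.
- Geometrically growing sets of contacts appear in [CKS, HKO].
- Lemma 4(a) is the "no split" condition of Charron-Bost and Schiper [CS], and Lemma 5 is a standard common-core count (compare [AW, §14.3]).

The proof below does not rely on any result from these papers.

## 2. Asking successors on rings

A *ring* is a cyclic order of all $n$ processes. Put $D=\lceil(b+1)(b+2)\ln n\rceil$.

**Lemma 1.** There are $D$ rings with the following property. Let $X,Y,Z$ be sets of processes with

$$X\subseteq Y,\qquad Y\cap Z=\emptyset,\qquad |X|=|Z|=m\ge1,\qquad |Y|\le bm .$$

Then in one of the rings, restricted to $Y\cup Z$, some element of $X$ is immediately followed by an element of $Z$.

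*Proof.* Choose the rings independently and uniformly at random, and fix $X,Y,Z$. The restriction of a ring to $Y\cup Z$ is a uniform cyclic order. It can be generated by ordering $Y$ at random and then inserting the elements of $Z$ one at a time, each immediately after a uniformly chosen element already present.

Whatever happened before, each insertion chooses an element of $X$ with probability at least $1/(b+1)$. Once $x\in X$ has been chosen, its successor stays in $Z$. So the probability that all $D$ rings fail for this triple is at most

$$\Big(1-\frac1{b+1}\Big)^{mD}\le n^{-(b+2)m}.$$

For a given $m$ there are at most $n^{(b+1)m}$ triples: list $Z$, then list $Y$ in $bm$ entries, starting with $X$ and allowing repetitions. The total failure probability is therefore at most $\sum_{m=1}^n n^{-m}<1$. ∎

Fix such rings once and for all as part of the protocol, for example the lexicographically first valid choice. Like the deterministic graphs in [HKO], they come from an existence argument. The adversary knows them, and they introduce no probability of error.

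### Steps

Each running process holds a value. Values are *merged* by taking either unions or maxima, depending on the application. Crashed and halted processes are silent. A process *finishes* a procedure if it is still running at its end.

> **Step.** Every process starts out *searching* on every ring. For $j=1,\dots,h$, perform the following two rounds, called stage $j$.
>
> 1. On each ring where it is still searching, a process sends a one-bit query to its first $\min\{b^j,n-1\}$ successors.
> 2. Every process answers each query it received with the value it held at the start of the step. A process stops searching on a ring once it receives an answer from someone it queried on that ring.
>
> At the end, each process merges all the answers it received into its own value.

**Lemma 2.** In every execution, a step sends at most $2bnhD$ messages.

*Proof.* Fix a ring and a stage $j\ge2$, and consider the processes that send queries on this ring in stage $j$. All of them ran throughout stage $j-1$. None is among the first $b^{j-1}$ successors of another, since it would have answered and ended the other's search. So there are at most $n/b^{j-1}$ of them, and they send at most $bn$ queries. The same bound is immediate for $j=1$. Each query has at most one answer. Now sum over the $D$ rings and $h$ stages. ∎

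If $x$ finishes a step, let $\Gamma(x)$ consist of $x$ and the processes whose answers it received. Write $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$.

**Lemma 3.** Let $X$ and $Z$ be nonempty sets of processes that finish a step. If $\Gamma(X)\cap Z=\emptyset$, then

$$|\Gamma(X)|>b\min\{|X|,|Z|\}.$$

*Proof.* Shrinking the larger set, we may assume that $|X|=|Z|=m$. Suppose that $Y=\Gamma(X)$ has at most $bm$ elements. Lemma 1 gives a ring and processes $x\in X$, $z\in Z$ with no element of $Y$ strictly between $x$ and $z$.

Thus $x$ receives no answer from any process strictly between $x$ and $z$, so it keeps searching on this ring until it queries $z$. This happens by stage $h$, because $b^h\ge n$. Both processes finish the step, so the query and its answer are delivered. Hence $z\in\Gamma(X)$, a contradiction. ∎

### Sweeps

A *sweep* consists of $h$ consecutive steps, so it takes $2h^2$ rounds. Let $\Gamma_i$ be the map $\Gamma$ of step $i$. For a process $p$ that finishes the sweep, trace its information backwards:

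$$X_h(p)=\{p\},\qquad X_{i-1}(p)=\Gamma_i(X_i(p))\quad(i=h,\dots,1).$$

For $i\ge1$, all members of $X_i(p)$ finish step $i$, so this is well defined. We have $X_h(p)\subseteq\dots\subseteq X_0(p)$, and all members of $X_0(p)$ started the sweep.

We say that $p$ *hears* the members of $X_0(p)$ and *misses* all other processes. The final value of $p$ is exactly the merge of the initial values of the processes it hears.

**Lemma 4.** Suppose that $s$ processes start a sweep. Whatever crashes occur:

(a) any two finishers hear a common process;

(b) each finisher misses fewer than $s/b$ finishers.

*Proof.* (a) Suppose that $X_0(p)\cap X_0(q)=\emptyset$, and let $m_i=\min\{|X_i(p)|,|X_i(q)|\}$. Lemma 3 applies in step $i$ to the sets $X_i(p)$ and $X_i(q)$, in either order. Hence $m_{i-1}>bm_i$. Since $m_h=1$, we get $m_0>b^h\ge n$, which is impossible.

(b) Let $Z$ be the set of finishers missed by $p$, and suppose that $|Z|\ge s/b$. By Lemma 3,

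$$b|Z|\ \ge\ s\ \ge\ |X_{i-1}(p)|\ >\ b\min\{|X_i(p)|,|Z|\}.$$

The minimum therefore cannot be $|Z|$, so $|X_{i-1}(p)|>b|X_i(p)|$ for every $i$. This gives $|X_0(p)|>b^h\ge n$, which is again impossible. ∎

**Lemma 5.** Suppose that $s$ processes start two consecutive sweeps, with the values carried over from the first to the second. Suppose that the set $F$ of processes finishing both has size at least $s/2$. Then there is a set $K$ of at least $s/4$ processes whose initial values are merged into the final value of every member of $F$. The set $K$ depends only on which messages are delivered.

*Proof.* By Lemma 4(b), in each sweep each member of $F$ misses fewer than $s/8\le|F|/4$ members of $F$.

Let $K$ consist of the members of $F$ that are heard in the first sweep by at least half of $F$. Counting misses in that sweep gives $|F\setminus K|\cdot|F|/2\le|F|^2/4$. Hence $|K|\ge|F|/2\ge s/4$.

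Let $z\in K$ and $p\in F$. At least $|F|/2$ members of $F$ heard $z$ in the first sweep, and $p$ cannot miss all of them in the second. ∎

## 3. The coin

In a sweep, who sends to whom depends on the crashes but never on the values. We can therefore run a sweep on values in superposition, while the queries stay classical.

Let $N$ be the least power of two with $N\ge n^2$. A *ticket* is a pair (rank, bit) in $\{0,\dots,N-1\}\times\{0,1\}$. Tickets are ordered lexicographically.

> **Coin.** Each process uses Hadamard gates to prepare a fresh register in the uniform superposition of all tickets. The processes run two consecutive sweeps on these values, merging by maximum.
>
> - To answer a query, a process applies the CNOT map $|u\rangle|0\rangle\mapsto|u\rangle|u\rangle$ to its current value and a fresh register, and sends the latter.
> - To merge, it computes the maximum reversibly into a fresh register, which becomes its current value. All old registers are kept.
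>
> After the second sweep, each process measures its current value in the computational basis and outputs the bit of the resulting ticket.

The maximum of two tickets has a Boolean circuit of size $O(\log n)$. So producing and merging an answer takes $O(\log n)$ fresh qubits and NOT, CNOT and Toffoli gates.

From now on we assume that the adversary is deterministic. This loses no generality, since we can condition on its random choices.

**Lemma 6.** Condition on the entire execution before a coin, and suppose that $s$ processes start it. Then the set $F$ of processes that reach the measurement is determined. If $|F|\ge s/2$, then for each $v\in\{0,1\}$, all outputs equal $v$ with probability at least $1/16$.

*Proof.* Until the final measurement, nothing is measured and no random choice is made. The classical state and the state vector, which are all that the adversary sees, therefore evolve deterministically. So the crashes, the message deliveries and the set $F$ are fixed. If $|F|\ge s/2$, the set $K$ of Lemma 5 is fixed too.

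For an assignment $\tau$ of tickets to the $s$ processes, let $M_p(\tau)$ be the final value of $p$ when the two sweeps are run classically on $\tau$ with these fixed deliveries. By linearity, the state of this coin's registers just before the measurement is

$$(2N)^{-s/2}\sum_\tau|\tau\rangle\,|g(\tau)\rangle\bigotimes_{p\in F}|M_p(\tau)\rangle .$$

Here $|g(\tau)\rangle$ is a basis state of all the other registers, including work registers of crashed processes and undelivered messages. Distinct $\tau$ give distinct basis states. Hence the measurement outcomes are jointly distributed as $(M_p(\tau))_{p\in F}$ for a uniformly random $\tau$. Any further crashes only remove outputs.

For uniform $\tau$, the ranks are distinct with probability at least $1-\binom s2/N\ge1/2$. Given this, by symmetry, the highest ticket belongs to a member of $K$ with probability $|K|/s\ge1/4$. Its bit is $v$ with probability $1/2$, independently of the ranks. When all three events occur, Lemma 5 shows that every $M_p(\tau)$ is this highest ticket, so every output is $v$. ∎

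## 4. Consensus

Each process $p$ keeps a *preference* $x_p$, initially its input, and repeats the following.

> **Phase.**
>
> 1. Run a sweep starting from $\{x_p\}$, merging by union. If the result is a singleton $\{v\}$, set the *proposal* $y_p=v$. Otherwise set $y_p=\bot$.
> 2. Run a sweep starting from $\{y_p\}$, merging by union. Call the result $B_p$.
> 3. Run the coin. Call its output $c_p$.
> 4. If $B_p$ contains a bit $v$, set $x_p=v$. Otherwise set $x_p=c_p$.
> 5. If $B_p=\{v\}$ for a bit $v$, decide $v$ and halt.

*Proof of the Theorem.* Three facts hold in every phase of every execution.

**(i) At most one of the bits 0 and 1 is proposed.** If $p$ and $q$ both propose bits, then by Lemma 4(a) they hear a common process in line 1. Both proposals equal that process's preference. In particular, line 4 is unambiguous.

**(ii) If $p$ decides $v$, every process $q$ that finishes the phase sets $x_q=v$.** By Lemma 4(a), $p$ and $q$ hear a common process in line 2. Its proposal is $v$, because $B_p=\{v\}$. So $v\in B_q$.

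**(iii) If all processes starting the phase prefer $v$, all that finish it decide $v$.** In this case every value in lines 1 and 2 is $\{v\}$.

*Agreement.* Consider the first phase in which some process decides, say on $v$. By (i), all decisions in this phase are $v$. By (ii) and (iii), every remaining process either crashes or decides $v$ in the next phase.

*Validity.* If all inputs are equal, apply (iii) to the first phase. Otherwise both bits are inputs.

*Termination.* Call a phase *successful* if all processes that finish it end with the same preference. By (iii), at most one phase follows a successful one. By (ii), no process halts in an unsuccessful phase.

Call a phase *calm* if at least half of the processes that start its coin reach the measurement. Condition on the execution up to the start of that coin. By Lemma 6, this determines whether the phase is calm. It also determines the proposed bit $v$; take $v=0$ if no bit was proposed. If all coin outputs equal $v$, line 4 sets every preference to $v$. So a calm phase is successful with conditional probability at least $1/16$, whatever the history. Consequently, the probability that $k$ calm phases occur and the first $k$ are all unsuccessful is at most $(15/16)^k$.

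Now suppose that $R>L+k+1$. Then the first $L+k$ phases are unsuccessful. No process halts in them, so at least $n-f$ processes run throughout them. Each phase that is not calm more than halves the number of running processes, so at most $L$ of these phases are not calm. At least $k$ of them are therefore calm, and

$$\Pr[R>L+k+1]\le(15/16)^k .$$

In particular, the protocol terminates with probability 1.

*Time and cost.* A phase consists of four sweeps, so it has $4h$ steps and $8h^2$ rounds. By Lemma 2, it sends at most $8bnh^2D=O(nb^3h^2\log n)$ messages. Each message accounts for $O(\log n)$ bits and qubits, including work space. The tickets and current-value registers add $O(nh\log n)$ qubits. Dividing by $n$ gives cost $O(b^3h^2\log^2n)$ per phase. ∎
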